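# Perpetual Fermi-Pasta-Ulam recurrences and exact breathers in the harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biasi, Evnin and Malomed found Fermi-Pasta-Ulam recurrences and two-mode breathers in the resonant approximation to the two-dimensional nonlinear Schrödinger equation with an isotropic harmonic potential. That approximation covers times of order $1/|g|$, where $g$ is the coupling. We prove that both phenomena occur in the full equation for infinite time, at every sufficiently small $g$. For almost all pairs of modes, we construct exact solutions that return forever to two-mode data, with a precision given by any prescribed power of the amplitude ratio. We also obtain perpetual energy exchange of order one, and we continue almost all members of the known breather families to exact solutions with frozen mode spectra. Finally, we prove the two breather families that had only been observed, and find breathers with three modes.

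## I. Introduction

The nonlinear Schrödinger (NLS) equation

$$i\partial_t\Psi=\tfrac12(-\nabla^2+r^2)\Psi+g|\Psi|^2\Psi \tag{1}$$

in two dimensions describes pancake-shaped Bose-Einstein condensates and light beams in graded-index waveguides. Although it is not known to be integrable, harmonic traps support unusually regular motion [1–3]. At small $g$, the equidistant linear spectrum reduces the dynamics to a resonant system, which is accurate for $t\sim1/|g|$ [4].

Within this approximation, certain two-mode data return exactly to their initial mode spectrum [5]. Biasi, Evnin and Malomed [1] studied general pairs of modes. They observed close returns of Fermi-Pasta-Ulam (FPU) type numerically, and explained them, following [6], at leading order in the ratio of the two amplitudes. They also listed three families of pairs that transfer no energy at all, and proved this for one family. Their analysis leaves open whether either phenomenon outlives the resonant approximation.

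Exact solutions are known in neighboring settings. Rotating states of (1) have been constructed from a single energy level [7], and from a vortex under rotation slower than the trap frequency [8]. Quasi-periodic solutions exist when a spectral multiplier is added to (1) to detune the resonances [9]. Energy exchange lasting for all time has been proved for the quintic NLS equation on a circle [10]. We know of no result that covers the recurrences or breathers of [1].

Our purpose is to establish both for Eq. (1) itself. Section II sets up the resonant evolution. Section III shows how to continue its periodic motions to exact solutions, assuming nothing about the modes outside the relevant mode restriction. Sections IV and V treat the recurrences and the breathers, and section VI lists what remains open. The longer proofs are in the appendices.

## II. The resonant evolution and its mode restrictions

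We label a normal mode either as $a=(n,m)$, by its energy level and angular momentum, or as $a=[p,q]$, where $p=(n+m)/2$ and $q=(n-m)/2$ are nonnegative integers:

$$\Psi_a=\sqrt{\frac{q!}{\pi\,p!}}\;r^mL_q^m(r^2)\,e^{-r^2/2}e^{im\phi}.$$

With $\Psi=\sum\alpha_ae^{-i(n+1)t}\Psi_a$ and $\gamma=g/2\pi$, Eq. (1) becomes $i\,d\alpha/dt=\gamma\mathcal N_t(\alpha)$, where $\mathcal N_t$ is cubic and $2\pi$-periodic in $t$. Its time average $\mathcal T$ gives the resonant system in the slow time $\tau=\gamma t$:

$$i\dot\alpha_a=\mathcal T_a(\alpha)=\sum_{a+b=a'+b'}C_{aba'b'}\,\bar\alpha_b\alpha_{a'}\alpha_{b'},\qquad C_{aba'b'}=2\pi\!\int\bar\Psi_a\bar\Psi_b\Psi_{a'}\Psi_{b'} . \tag{2}$$

We write $\Phi_\tau$ for its flow and $H=\frac12\sum C\bar\alpha\bar\alpha\alpha\alpha$ for its Hamiltonian. Put $c_{ab}=C_{abab}>0$. The Cauchy-Schwarz inequality gives $C_{aba'b'}^2\le c_{ab}c_{a'b'}$.

Distances are measured in the space $X$ with norm $\|\alpha\|^2=\sum(n+1)^s|\alpha_a|^2$, for any fixed $s>1$. The corresponding wavefunctions are bounded and form an algebra [4], so $\mathcal N_t$ and $\mathcal T$ are bounded cubic maps of $X$. The *mode spectrum* is the sequence $|\alpha|=(|\alpha_a|)$.

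Choose two modes, called 0 and 1, with $m_0\neq m_1$. Equation (1) preserves the span of the modes with

$$m=m_0+l(m_1-m_0),\qquad n=n_0+l(n_1-n_0)+j,\qquad l,j\in\mathbb Z, \tag{3}$$

and we work in this span. The modes with $j=0$ form a *line*, which is invariant under (2). We label them by $l$, and always assume that the line starts at $l=0$. Two combinations of its coefficients will recur:

$$\nu_l=2c_{0l}-c_{00},\qquad d_l=\nu_l-l\nu_1\qquad(l\ge1). \tag{4}$$

## III. Continuation of resonant cycles to exact solutions

If $\alpha(0)$ is real, then $\alpha(-\tau)=\bar\alpha(\tau)$. We call a real vector $x\in X$ supported on the line a *cycle* if, for some $\tau_0>0$ and some angles $\theta,\vartheta$,

$$F(x)\equiv\operatorname{Im}\big[e^{i(\theta+\vartheta l)}\Phi_{\tau_0}(x)\big]=0. \tag{5}$$

The phase factor is a symmetry of (2). The mode spectrum of a cycle is therefore even about both $0$ and $\tau_0$, and has period $2\tau_0$. The cycle is *nondegenerate* if $DF(x)$ is invertible on real vectors supported on the line.

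**Theorem 1.** *Let $x$ be a nondegenerate cycle with $\vartheta/\pi$ rational, and let $\epsilon>0$. For every sufficiently small $g\neq0$, Eq. (1) has a global solution with $\|\alpha(0)-x\|<\epsilon$ whose mode spectrum has period $2t_0$, where $t_0=\tau_0/|\gamma|+O(1)$, and*

$$\big\|\,|\alpha(t)|-|\Phi_{\tau_0t/t_0}(x)|\,\big\|<\epsilon\quad\text{for all }t\in\mathbb R. \tag{6}$$

On a finite line the rationality assumption is unnecessary, since the implicit function theorem allows $\vartheta$ to be varied.

Half-period shooting is classical for reversible systems [11], and continuation from nondegenerate averaged solutions is familiar for resonant wave equations [12]. Here nondegeneracy is needed only within the line. The infinitely many transverse modes may be unstable, and no small values of $g$ are excluded. The proof, in appendix B, detunes the nearby transverse modes by a symmetry that fixes the line, and the distant ones by varying $\theta$.

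## IV. Perpetual dynamical revivals

As in [1], we measure recurrences by $\Delta=\sum|\alpha_a|^2$, summed over all modes other than 0 and 1. We begin with the data $\Psi_0+\delta\Psi_1$ at small $\delta$. "Almost all" choices of mode 1 means that the fraction of exceptions among the modes with $n_1\le L$ tends to zero as $L\to\infty$.

**Theorem 2.** *Fix mode 0 and an integer $K\ge2$. For almost all choices of mode 1, the number $\kappa=-C_{2011}/d_2$ is finite and nonzero, and the following holds. For all small $\delta>0$ and all $0<|g|<g_0(\delta)$, Eq. (1) has a solution with a periodic mode spectrum such that*

$$\|\Psi(0)-\Psi_0-\delta\Psi_1\|=O(\delta^{K+1}),\qquad \Delta(t)=4\kappa^2\delta^4\sin^2\sigma t+O(\delta^5) \tag{7}$$

*uniformly in $t\in\mathbb R$, where $\sigma=\frac12\gamma\,[d_2+O(\delta^2)]$. In particular,*

$$\Delta_{\min}/\Delta_{\max}=O(\delta^{2K-2}).$$

*With $K=2$, this holds for the pairs $(0,0)$-$(4,2)$ and $(0,0)$-$(5,3)$ simulated in [1].*

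Thus the direct and reverse cascades alternate forever, and returns of any prescribed order repeat periodically. The proof is in appendices C and D. It follows the Birkhoff-Lewis strategy, developed for PDEs in [13], of finding periodic orbits near resonant tori of a normal form. The idea of explaining FPU behavior through nearby periodic orbits and tori comes from the study of oscillator chains [14].

Appendix C also treats the unmodified two-mode data. For every $k\geq1$ and almost all choices of mode 1, their resonant evolution returns to within $O(\delta^k)$ of the initial state at some time $\delta^{-1}\le\tau\le O(\delta^{-k^2-1})$. This extends the leading-order argument of [1] to all orders.

Perpetual recurrences also occur at comparable amplitudes. Consider the line $(2,-2),(2,0),(2,2)$, whose resonant dynamics was studied in [4]. Its coefficients are

$$c_{00}=c_{02}=c_{22}=\tfrac38,\qquad c_{11}=\tfrac12,\qquad c_{01}=c_{12}=C_{2011}=\tfrac14 .$$

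Put $I_l=|\alpha_l|^2$ and $W=\bar\alpha_0\bar\alpha_2\alpha_1^2$. Then

$$H=\tfrac14(I_0+I_1+I_2)^2-\tfrac1{16}(I_0-I_2)^2+\tfrac18I_0I_2+\tfrac12\operatorname{Re}W .$$

The first two terms are separately conserved. For the data $(A_0,A_1,0)$ with $A_0,A_1>0$, it follows that $\operatorname{Re}W=-I_0I_2/4$. Since $y=I_2$ obeys $\dot y=\frac12\operatorname{Im}W$,

$$\dot y^2=\tfrac1{64}\,y\,(A_0^2+y)\big[16(A_1^2-2y)^2-y(A_0^2+y)\big]. \tag{8}$$

The bracket has exactly one zero $y_*$ in $(0,A_1^2/2)$, and it is simple. Hence $y$ reaches $y_*$ at a finite time $\tau_0$, analytic in $A_0,A_1$. At that time $W$ is real and nonzero, so the data form a cycle.

The determinant of $DF$ is analytic along this family. Appendix C shows that it is nonzero for small $A_1/A_0$, so it vanishes only at isolated ratios. Theorem 1, applied at a nearby ratio if necessary, gives the following.

**Theorem 3.** *For any $A_0,A_1,\epsilon>0$ and all sufficiently small $g\ne0$, Eq. (1) has a solution starting within $\epsilon$ of $A_0\Psi_{(2,-2)}+A_1\Psi_{(2,0)}$ whose mode spectrum is periodic, with $\Delta_{\min}<\epsilon$ and $|\Delta_{\max}-y_*|<\epsilon$.*

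For $A_0^2=A_1^2=\frac12$, one has $y_*=(65-\sqrt{193})/252\approx0.20$. A fifth of the particles thus leave the two modes and come back, forever.

## V. Exact two-mode and three-mode breathers

Two-mode data transfer no energy under (2) when $C_{2011}=0$. The families of pairs listed in [1] are

$$(2i+1,\,-2i'-1),\ \ (2k,0),\qquad 0\le i'\le i<k,\quad 2(i-i')<k, \tag{9}$$

$$(2,0),\ \ (k^2,k),\qquad k\geq2, \tag{10}$$

$$(k^2-k,\,-k^2+k+2),\ \ (k^2,k),\qquad k\ge2. \tag{11}$$

Only (9) was proved there. Appendix A proves (10) and (11). It also shows that (9) is a special case of a selection rule for all resonant quartets:

$$C_{aba'b'}=0\quad\text{if }\ m_a+m_b=0\ \text{ and }\ m_a-m_{a'}\ \text{is odd}. \tag{12}$$

This rule produces breathers with three modes:

$$a=[i,\,i+m],\qquad b=[k,k],\qquad a'=[i'+m,\,i'], \tag{13}$$

where $m$ is odd, $0\le 2i,2i'<k$ and $k+|i-i'|<m$. To see this, consider the modes that could be driven. The combinations $2a-b$, $2a-a'$ and $a+b-a'$ have $p<0$, and their counterparts with $a\leftrightarrow a'$ have $q<0$, so none of them is a mode. The remaining ones, $2b-a$, $2b-a'$ and $a+a'-b$, are blocked by (12). All three moduli are therefore frozen under (2), for arbitrary initial amplitudes. The smallest example is $(3,-3),(2,0),(3,3)$.

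We now pass to the full equation.

**Theorem 4.** *Suppose that $C_{2011}=0$ and*

$$\nu_1\ne0,\qquad d_l\neq0\ \ (l\ge2),\qquad c_{00}c_{11}\neq4c_{01}^2 . \tag{14}$$

*Let $A_0,A_1>0$, with $A_1/A_0$ outside a certain countable set. For every sufficiently small $g$, Eq. (1) has a rigidly rotating solution*

$$\Psi=e^{-i\mu t}u(r,\phi-\Omega t),\qquad \|u-A_0\Psi_0-A_1\Psi_1\|=O(g),\qquad \Omega=\frac{n_1-n_0}{m_1-m_0}+O(g).$$

*Conditions (14) hold for all pairs (10), for all but finitely many pairs (11), and for a fraction of the pairs (9) that tends to one as $k\to\infty$.*

The mode spectrum of these solutions is exactly constant, and $\Delta=O(g^2)$ for all time. The rotation may be faster than the trap frequency, in which case the linear operator in the rotating frame is unbounded in both directions. The proof is in appendix E.

For $k\ge3$, the triples $[0,2k-1],[k,k],[2k,1]$ in (13) fill a whole line. Appendix E shows that any three nonzero real amplitudes on this line form a nondegenerate cycle. By Theorem 1, Eq. (1) then has solutions whose mode spectra stay forever within $\epsilon$ of the prescribed three-mode spectrum, once $g$ is small enough.

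## VI. Conclusion

The recurrences and breathers of [1] have counterparts in the full NLS equation that last for all time, for either sign of a weak coupling. They give exact examples in which a trapped field with several excited modes never thermalizes.

Several questions remain open. The exact solutions start near the few-mode data rather than at them, and we have not addressed their stability. Our smallness thresholds are not explicit. Theorem 4 omits some pairs, such as $(1,-1)$-$(2,0)$, for which $\nu_1=0$. The close returns seen in [1] at comparable amplitudes on generic infinite lines are still unproved. Theorem 1 reduces the construction of their perpetual versions to finding a suitable nondegenerate cycle on the line.

## Appendix A: Interaction coefficients

With $z=re^{i\phi}$, the modes have the generating function

$$\sum_{p,q}(-1)^q\Psi_{[p,q]}\frac{u^pv^q}{\sqrt{p!\,q!}}=\pi^{-1/2}e^{-|z|^2/2+uz+v\bar z-uv}. \tag{A1}$$

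The signs cancel in resonant quartets. As in the Talmi-Moshinsky transformation [15], introduce $U,u=(u_1\pm u_2)/\sqrt2$ and $V,v=(v_1\pm v_2)/\sqrt2$ for the first two modes of a quartet, and primed variables for the other two. A Gaussian integral gives $\exp(UU'+VV'-uv-u'v')$ as the generating function of $C$. The resonance condition selects equal powers of $uv$ and $u'v'$. Therefore

$$C_{a_1a_2a_3a_4}=\sum_rB_r(p_1,p_2)B_r(q_1,q_2)B_r(p_3,p_4)B_r(q_3,q_4), \tag{A2}$$

where, for $N=p+p'$,

$$B_r(p,p')=\Big[2^{-N}\tbinom Np\Big/\tbinom Nr\Big]^{1/2}Y_r(p,p'),\qquad \sum_rY_r(p,p')w^r=(1+w)^p(1-w)^{p'} .$$

At fixed $N$, $B$ is the matrix relating normalized monomials in $(u_1,u_2)$ and in $(U,u)$. It is orthogonal and its own inverse, hence symmetric: $B_r(p,p')=B_{p'}(N-r,r)$. Reversing the polynomial gives $B_{N-r}(p,p')=(-1)^{p'}B_r(p,p')$.

**Vanishing coefficients.** If $m_1+m_2=0$, all four factors in (A2) have the same $N$. The substitution $r\to N-r$ then multiplies the sum by $(-1)^{n_2+n_4}$, which proves (12).

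Let mode 1 of a line be $[p,q]=(n,m)$. Only even $r=2i$ contribute to $C_{2011}$, and the symmetry of $B$ gives, up to a positive factor,

$$C_{2011}\propto\sum_i\binom pi\binom qi\,Y_{p_0}(2p-2i,2i)\,Y_{q_0}(2q-2i,2i). \tag{A3}$$

The weights $\binom pi\binom qi/\binom np$ form a hypergeometric distribution, with mean $pq/n$ and variance $p^2q^2/[n^2(n-1)]$.

In (10), mode 0 is $[1,1]$, and in (11) it is $[1,2q-1]$. In both cases the product of the two $Y$'s equals $4(p-2i)(q-2i)$. Its mean is

$$\frac{4pq\,(n-m^2)}{n(n-1)},$$

which vanishes at $(n,m)=(k^2,k)$. This proves both families.

**Diagonal coefficients.** Put $\mathcal L_p(x)=e^{-x/2}L_p(x)$. By (A1), the Fourier transform of $|\Psi_{[p,q]}|^2$ at wave vector $\mathbf k$ is $\mathcal L_p(x)\mathcal L_q(x)$, with $x=|\mathbf k|^2/4$. For $a=[p,q]$ and $b=[p',q']$ we obtain

$$c_{ab}=2\int_0^\infty\mathcal L_p\mathcal L_q\mathcal L_{p'}\mathcal L_{q'}\,dx=\sum_rP^a_rP^b_r,\qquad P_r^a=B_r(p,q)^2 . \tag{A4}$$

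The first equality is Plancherel's formula. It shows that $c_{ab}$ is symmetric in all four indices, and the second then follows from (A2).

Each $P^a$ is a probability vector, and orthogonality of $B$ gives

$$\sum_{a:\;n_a=n}c_{ab}\le1 . \tag{A5}$$

Since $|Y_r|\le\binom Nr$,

$$P_0^aP_0^b\le c_{ab}\le(n_b+1)^{n_a}P_0^b,\qquad P_0^b=2^{-n_b}\tbinom{n_b}{p_b}\le e^{-m_b^2/2n_b}. \tag{A6}$$

The last step is Hoeffding's inequality.

We also use the classical bounds $|\mathcal L_p|\le1$ and $|\mathcal L_p(x)|\le\text{const}\,(px)^{-1/4}$ for $0<x\le p$ [16]. By dominated convergence, $c_{ab}\to0$ as $n_b\to\infty$ at fixed $a$. Finally,

$$n_ac_{aa}\to\infty\quad\text{as }n_a\to\infty . \tag{A7}$$

To prove this, pass to a subsequence with $p/n\to\xi\in[0,1]$. The power series of $L_p$ gives $\mathcal L_p(y/n)\to J_0(2\sqrt{\xi y})$. Fatou's lemma then yields (A7), because $\int_0^\infty J_0^2(2\sqrt{\xi y})J_0^2(2\sqrt{(1-\xi)y})\,dy$ diverges.

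## Appendix B: Proof of Theorem 1

**Two preliminary facts.** The substitution

$$\alpha=\beta-i\gamma\int_0^t(\mathcal N_{t'}-\mathcal T)(\beta)\,dt'$$

turns the exact equation into $i\,d\beta/dt=\gamma\mathcal T(\beta)+O(g^2)$. The remainder estimate holds in $C^1$ on bounded sets of $X$. By Gronwall's inequality, the exact flow is $O(g)$-close in $C^1$ to $\Phi_{\gamma t}$ near any finite resonant trajectory. This is the differentiated form of the averaging argument in [4].

Next, $D\mathcal T(\alpha)$ has norm $O(\|\alpha\|^2)$ on both $X$ and $\ell^2$, and is symmetric for the real $\ell^2$ product. If $\alpha$ has finite support, it is a finite-rank operator plus finitely many weighted shifts. Their weights tend to zero because $c_{ab}\to0$. By approximation, $D\mathcal T(\alpha)$ is compact on both spaces for every $\alpha\in X$. Hence $D\Phi_\tau-1$ is compact.

**The extended shooting problem.** The implicit function theorem gives a smooth family of nondegenerate cycles $x(\theta)$, with $\tau_0$ and $\vartheta$ fixed and $\theta$ in a small closed interval. Extend $F$ to all real vectors in the span (3) by

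$$F=\operatorname{Im}[\Gamma\Phi_{\tau_0}],\qquad \Gamma=e^{i(\theta+\vartheta l+\chi j)} .$$

Then $F(x(\theta))=0$ for every $\chi$. The linearized equation is $i\dot v=\mathcal K v$, with $\mathcal K=D\mathcal T(\Phi_\tau(x(\theta)))$. It couples $j$ only to $\pm j$, so $DF$ splits into blocks labeled by $|j|$. The block $j=0$ is invertible by assumption.

Let $M$ bound the linearized propagators on $\ell^2$ over $[0,\tau_0]$. The operators $\partial_\theta\mathcal K$ are compact and norm-continuous in $(\tau,\theta)$. We can therefore fix $J$ such that

$$\tau_0M^2\|\partial_\theta\mathcal K\|_{\ell^2}\le\tfrac12\quad\text{on the modes with }|j|>J. \tag{B1}$$

**Blocks with $0<|j|\le J$.** Let $v_{\pm j}$ denote the parts of $v$ with labels $\pm j$. In the variables $w=(v_j,\bar v_{-j})$, the linearized flow is complex-linear, and $\Gamma D\Phi_{\tau_0}=e^{i\chi j}U$ with $U$ invertible and independent of $\chi$. Since $\vartheta/\pi$ is rational, $U$ is a compact perturbation of a unitary diagonal operator with finitely many distinct entries. The same holds for $\bar U^{-1}U$, whose spectrum is thus closed and countable.

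A kernel vector of $DF$ is a real $w$ for which $e^{i\chi j}Uw$ is real. This forces $\bar U^{-1}Uw=e^{-2i\chi j}w$. Choose a rational $\chi/\pi$ for which $e^{-2i\chi j}$ avoids the spectrum for each $j=1,\dots,J$. After shrinking the interval, these blocks are injective for all $\theta$ in it.

**Blocks with $|j|>J$.** Suppose there is a kernel on these modes for uncountably many $\theta$. For each such $\theta$, choose a corresponding solution $v$, normalized so that the real vector $w=\Gamma v(\tau_0)$ has unit $\ell^2$ norm. By separability, there are two values with $0<|\theta-\theta'|<1$ and $\langle w,w'\rangle>\frac34$.

The symmetry of $\mathcal K$ gives

$$\frac{d}{d\tau}\operatorname{Im}\langle v,v'\rangle=\operatorname{Re}\langle(\mathcal K-\mathcal K')v,v'\rangle .$$

The product $\langle v,v'\rangle$ is real at $\tau=0$ and equals $e^{i(\theta-\theta')}\langle w,w'\rangle$ at $\tau_0$. Integrating and using (B1), we get $\frac34|\sin(\theta-\theta')|\le\frac12|\theta-\theta'|$, which is false. Only countably many $\theta$ therefore admit a kernel.

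**Completion of the proof.** Choose $\theta$ outside this countable set, with $\theta/\pi$ irrational and as close as needed to its original value. The operator $DF$ is a compact perturbation of multiplication by $\sin(\theta+\vartheta l+\chi j)$, which takes finitely many values, none of them zero. So $DF$ is Fredholm of index zero. Being injective, it is invertible.

For $g>0$, take $t_0\equiv-\chi\pmod{2\pi}$ with $t_0=\tau_0/\gamma+O(1)$. The exact map $\alpha(0)\mapsto\operatorname{Im}[\Gamma\alpha(t_0)]$ is $O(g)$-close to $F$ in $C^1$. It therefore has a real zero within $O(g)$ of $x(\theta)$.

The mode coefficients of $\Psi(t_0)$ are $e^{i\chi(n+1)}\alpha_a(t_0)$. By (3), they differ from the real vector $\Gamma\alpha(t_0)$ only by a constant phase and a spatial rotation. Both are symmetries of (1), as is the reflection $\Psi\to\bar\Psi(-t,r,-\phi)$, which conjugates the coefficients. The solution thus extends by reflection to all times, with a mode spectrum that is even about $0$ and $t_0$. The averaging estimate on $[0,t_0]$ now gives (6). For $g<0$, reverse the signs of $\theta,\vartheta,\chi$ and use $\Phi_{-\tau}(x)=\overline{\Phi_\tau(x)}$. ∎

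## Appendix C: Cycles near two-mode data

Call a mode of the line *high* if $l>K$. For $l,k\ge1$, not both high, put

$$G_{lk}=\frac{C_{l+k,0,l,k}^2}{\nu_l+\nu_k-\nu_{l+k}},$$

with $G_{lk}=0$ if mode $l+k$ does not exist. Define a symmetric array by $h_{00}=c_{00}$, $h_{l0}=2c_{0l}$ for $l\geq1$, and

$$h_{kk}=c_{kk}+2G_{kk},\qquad h_{lk}=2c_{lk}+4G_{lk}-4G_{l-k,k}\qquad(1\le k\le K,\ l>k). \tag{C1}$$

Let $h$ be its block with indices $0,\dots,K$, and let $R=20K+33$. We prove the conclusion of Theorem 2 for every infinite line that satisfies these conditions:

1. $C_{2011}\neq0$.
2. $|\sum_{l\ge1}e_l\nu_l|$ is bounded away from zero over the nonzero integer sequences with $\sum le_l=0$, $\sum|e_l|\le R$ and $\sum_{l>K}|e_l|\le2$.
3. $\det h\ne0$.
4. $\sum_{k,k'\le K}h_{lk}(h^{-1})_{kk'}\neq1$ for all $l>K$.

For $K=2$ there is also a *short-period variant*. In it $R=17$, and condition 4 is replaced by $d_l/d_2\notin\mathbb Z$ for all $l\ge3$.

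**Normal form.** Write $\alpha_0=\sqrt{I_0}e^{-i\varphi}$, and count degrees in the variables $\alpha_{l\ge1}$ and their conjugates. Through degree two, $H=\frac12c_{00}I_0^2+2I_0\sum c_{0l}|\alpha_l|^2$.

For a monomial, let $e_l$ be the exponent of $\alpha_l$ minus that of $\bar\alpha_l$. The phase symmetries force $\sum le_l=0$ and fix its dependence on $\varphi$. Its divisor in the homological equation is $I_0\sum e_l\nu_l$.

By condition 2, successive Lie transforms remove all terms of degree $3,\dots,R$ that have $e\neq0$ and at most two high factors. Each generator consists of finitely many monomials and banded quadratic forms in the high modes, with bounded coefficients. Its flow is therefore analytic on a neighborhood in $X$. It commutes with the phase symmetries and with complex conjugation.

In the new variables $\beta$, with $I=(|\beta_0|^2,\dots,|\beta_K|^2)$,

$$H=\mathcal H(I)+\sum_{l>K}\lambda_l(I)|\beta_l|^2+H'+H''. \tag{C2}$$

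Here $H'$ is at least cubic in the high modes, and $H''$ has degree at least $R+1$. For $l\le K$ put $\lambda_l=\partial\mathcal H/\partial I_l$.

Removing the cubic term that couples modes $l,k,l+k$ contributes $4G_{lk}(I_lI_k-I_lI_{l+k}-I_kI_{l+k})$ if $l\ne k$, and $G_{kk}(I_k^2-4I_kI_{2k})$ if $l=k$. Hence $\partial\lambda_l/\partial I_k=h_{lk}$ at $I=(1,0,\dots,0)$.

Moreover, $\lambda_l$ and its derivatives decay exponentially in $l$. Indeed, by (A6), a coefficient of $H$ with all but two indices bounded decays exponentially in the remaining two. Division by the divisors preserves this property. So do Poisson brackets: each resulting coefficient is a finite sum, and $\sum le_l=0$ forces any contracted index to be bounded or within a bounded distance of the two large ones.

Let $\beta^*$ be the image of $(1,\delta,0,\dots)$. It is real. Equivariance under $\alpha_l\to e^{i\vartheta l}\alpha_l$ shows that $\beta_l^*=O(\delta^l)$ and that its high part is $O(\delta^{K+1})$. On configurations of this size, the first Lie transform gives

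$$\alpha_2=\beta_2+\kappa\beta_1^2/\beta_0+O(\delta^3),\qquad\text{so}\quad\beta_2^*=-\kappa\delta^2+O(\delta^3). \tag{C3}$$

**Choice of a resonant torus.** Drop $H''$ for the moment. A real vector $\xi$ with no high modes then evolves as $\beta_l=\xi_le^{-i\lambda_l\tau}$. Put

$$\psi_l=\theta+l\vartheta-\tau_0\lambda_l .$$

The vector $\xi$ is a cycle if $\psi_l\in\pi\mathbb Z$ for $l\le K$.

Let $\lambda^*$ be the frequencies at the actions $(|\beta_l^*|+\delta^{K+1})^2$, and let $Q=\lceil\delta^{-2K-3}\rceil$. We choose the parameters as follows.

- In general, take $\tau_0=Q$, $\vartheta=0$ and $\theta\in[0,\pi/Q]$.
- In the short-period variant, take $\tau_0=\pi/|\lambda_0^*-2\lambda_1^*+\lambda_2^*|$. Take $\vartheta\in\frac\pi Q\mathbb Z$ nearest to $\tau_0(\lambda_1^*-\lambda_0^*)$, and let $\theta-\tau_0\lambda_0^*\in[0,\pi/Q]$.

In both cases, an $O(1/Q)$ change of the frequencies makes $\psi_0,\dots,\psi_K$ equal to fixed multiples of $\pi$. By condition 3, this is achieved by an $O(1/Q)$ change of the actions. Choosing the signs to match $\beta^*$, we obtain cycles $\xi(\theta)$ of the truncated system with

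$$\|\xi-\beta^*\|=O(\delta^{K+1}),\qquad |\xi_l|\ge\tfrac12\delta^{K+1}\quad(l\le K).$$

We next choose $\theta$ so that $|\sin\psi_l|\ge\delta/2Q$ for all high $l$. Along the family,

$$\frac{d\psi_l}{d\theta}=1-\sum_{k,k'\le K}h_{lk}(h^{-1})_{kk'}+O(\delta^2).$$

This is bounded away from zero uniformly in $l$, by condition 4 and the decay of $h_{lk}$. Each $l$ thus excludes a set of $\theta$ of measure $O(\delta/Q)$.

For all but $O(|\ln\delta|)$ values of $l$, we have $|\tau_0\lambda_l|<\delta/Q$. These are handled together by keeping $\theta$ at distance at least $2\delta/Q$ from $\frac\pi Q\mathbb Z$. The total excluded measure is $O(\delta|\ln\delta|/Q)$, which is less than the available $\pi/Q$.

In the short-period variant, the leading part of the derivative may vanish for finitely many $l$. These need no exclusion, since $\psi_l\to-\pi d_l/|d_2|\notin\pi\mathbb Z$ as $\delta\to0$.

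At the resulting $\xi$, the truncated $DF$ has two diagonal blocks,

$$\big(\pm2\tau_0\,\xi_l\xi_k\,\partial\lambda_l/\partial I_k\big)_{l,k\le K}\qquad\text{and}\qquad\operatorname{diag}(\sin\psi_l)_{l>K}, \tag{C4}$$

where the signs depend only on the row. Its inverse is $O(\delta^{-2K-4})$.

**Restoring the remainder.** Put $\Lambda=1+\tau_0$ and $\eta=\delta^{R/2}$. The truncated linearized propagator is $O(\Lambda)$. The vector field of $H''$ is $O(\eta^2)$, and its derivative is $O(\eta)$. Since $\Lambda^3\eta\to0$, Duhamel's formula gives three estimates for the full flow (2):

- Solutions starting within $\eta$ of $\xi$ stay within $O(\Lambda\eta)$ of the torus motion up to time $\tau_0$.
- $F(\xi)=O(\Lambda^2\eta^2)$.
- On the ball of radius $\eta$, $DF$ differs from (C4) by $O(\Lambda^4\eta)$.

With either value of $R$, we have $\delta^{-2K-4}\Lambda^4\eta=O(\delta^{1/2})$. The contraction principle yields a nondegenerate cycle in this ball. It remains one in the variables $\alpha$, because the coordinate change commutes with conjugation and the phase symmetries.

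By (C3), along this cycle

$$\Delta=\kappa^2\delta^4\big|e^{-i(2\lambda_1-\lambda_0)\tau}-e^{-i\lambda_2\tau}\big|^2+O(\delta^5)$$

for $0\le\tau\le\tau_0$, with $\lambda_0-2\lambda_1+\lambda_2=d_2+O(\delta^2)$. The leading term is even about $0$ and $\tau_0$, so the formula holds for all $\tau$. Theorem 1 with $\epsilon=\delta^{K+1}$ gives (7). ∎

**Unmodified two-mode data.** Given $k$, take $K=3k^2+3$. Apply the first Duhamel estimate to the torus through the low part of $\beta^*$, with $\eta$ of order $\delta^{K+1}$ and $\Lambda=O(\delta^{-k^2-1})$. The solution stays within $O(\delta^k)$ of the torus motion. By Dirichlet's approximation theorem, some positive multiple $\tau=O(\delta^{-k^2-1})$ of $1/\delta$ brings $\lambda_0\tau,\dots,\lambda_{k-1}\tau$ within $O(\delta^k)$ of $2\pi\mathbb Z$. The remaining modes are $O(\delta^k)$, which proves the return stated in section IV.

**The line in Theorem 3.** This line has no high modes for $K=2$. Its divisors are multiples of $d_2=\frac18$, so (C2) is available with $R=17$. For the data $(1,\delta,0)$, Eq. (8) gives $\tau_0\to8\pi$, and (C3) gives $|\beta^*_l|\geq\text{const}\,\delta^2$.

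The equation $F=0$ then implies $\sin\psi_l=O(\delta^{15})$. So $DF$ has entries $\pm2\tau_0\beta_l^*\beta_k^*(h_{lk}+o(1))$. By (C1),

$$8h=\begin{pmatrix}3&4&6\\4&-4&20\\6&20&3\end{pmatrix},\qquad\det(8h)=-180 .$$

The cycle is therefore nondegenerate for small $\delta$.

## Appendix D: Verification of the conditions in appendix C

**Almost all lines.** Fix mode 0 and $K$. Let $n_1\to\infty$ with $|m_1|/n_1\to\zeta\in(0,1)$, so that the line is eventually infinite and starts at mode 0. Put $\zeta_\pm=1\pm\sqrt{1-\zeta^2}$.

Exclude the values of $\zeta$ for which $\zeta_+/\zeta_-=l/k$ with integers $l$ and $1\le k\le K$. They accumulate only at $0$. Since $m_1/n_1$ is asymptotically equidistributed, it suffices to prove that the conditions eventually hold along every remaining sequence.

*Condition 1.* At fixed $r$, $Y_r(p,p')=(p-p')^r/r!+O((p+p')^{r-1})$. The distribution in (A3) concentrates at $i=pq/n$, where the two differences are $2pm/n$ and $-2qm/n$. Both are of exact order $n$. The mean of the product is therefore of exact order $n^{n_0}$, and is nonzero.

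*Condition 2.* By (A6) and Stirling's formula, $\ln c_{0l}=-ln_1(S+o(1))$ uniformly in $l\ge1$, with $S=S(\zeta)>0$. Write

$$\sum e_l\nu_l=-c_{00}\sum e_l+2\sum e_lc_{0l}.$$

If $\sum e_l\ne0$, the first term dominates. Otherwise, the first nonzero $e_l$ dominates. Its index is at most $K$, because no nonzero admissible sequence is supported on high modes alone. In either case the modulus is eventually at least $c_{0K}$.

*Conditions 3 and 4.* The quantities $G_{lk}$ and $h_{l0}$ with $l\geq1$ are exponentially small, uniformly in $l$. We claim that

$$c_{lk}=O(1/n_1)\quad\text{uniformly for }1\le k\le K,\ \ l\ge1,\ \ l\ne k. \tag{D1}$$

Together with (A7), this makes $h$ diagonally dominant, with $\|h^{-1}\|=o(n_1)$. The sums in condition 4 then tend to zero uniformly, so both conditions follow.

To prove (D1), let $f=\pi|\Psi_a|^2$, a probability density in $\rho=r^2$. Then $c_{lk}=2\int f_lf_k\,d\rho$. Laguerre's equation gives $f=w^2/\rho$ with

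$$w''+Vw=0,\qquad V=\frac{(\rho_+-\rho)(\rho-\rho_-)}{4\rho^2},\qquad \rho_\pm=n+1\pm\sqrt{(n+1)^2+1-m^2}.$$

Fix a small $\varepsilon>0$. We show that $f=O(1/n)$ at distance at least $\varepsilon n$ from the turning points $\rho_\pm$.

Outside $[\rho_-,\rho_+]$, $|w|$ is convex and vanishes at $0$ and $\infty$. Thus $f$ increases toward the turning points, and normalization gives $f\le1/(\varepsilon n)$.

On $[\rho_-+\varepsilon n,\rho_+-\varepsilon n]$, $V$ lies between two positive constants and $V'=O(1/n)$. Hence $w'^2+Vw^2$ varies only by a bounded factor, and is comparable to the integral of $w^2$ over any unit subinterval. Normalization gives $w=O(1)$, and so $f=O(1/n)$.

The turning points of mode $l$ are $ln_1(\zeta_\pm+o(1))$. By the choice of $\zeta$, a single $\varepsilon$ makes their neighborhoods disjoint from those of mode $k$, for all pairs in (D1). At every point, one of the two densities is then $O(1/n_1)$, which proves (D1).

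**The lines $(0,0)$-$(4,2)$ and $(0,0)$-$(5,3)$.** We use the short-period variant. Here $c_{00}=1$ and $c_{0l}=2^{-n_1l}\binom{n_1l}{l}$, which decreases to zero. Take $D=32$ and $D=512$, respectively. Then $D(\nu_1,\nu_2)$ equals $-(16,25)$ and $-(352,467)$. Neither pair admits an integer relation of order at most 17.

The numbers $2Dc_{0l}=D\nu_l+D$, starting at $l=3$, are as follows. All decimals here are rounded values of explicit rationals.

- For $(4,2)$: $3.438,\ 1.777,\ 0.946,\ 0.513,\ 0.282,\ 0.157,\ 0.088,\ 0.049,\dots$
- For $(5,3)$: $14.219,\ 4.731,\ 1.621,\ 0.566,\ 0.200,\dots$

In each list, the distances to the nearest integer are distinct and lie strictly between $0$ and $\frac12$. Hence no divisor involving high modes vanishes. The only limit points of the divisors are the nonzero numbers $e_1\nu_1+e_2\nu_2$, so condition 2 holds. Also, $Dd_2$ is an integer and $Dd_l$ is not, which gives $d_l/d_2\notin\mathbb Z$ for $l\ge3$.

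Conditions 1 and 3 follow by evaluating (A2), (A4) and (C1):

| mode 1 | $c_{11}$ | $c_{12}$ | $c_{22}$ | $C_{2011}^2$ | $C_{3012}^2$ | $C_{4022}^2$ | $\det h$ |
|---|---|---|---|---|---|---|---|
| $(4,2)$ | 0.25 | 0.12891 | 0.15381 | 0.009766 | 0.002163 | 0.001012 | −0.102 |
| $(5,3)$ | 0.21484 | 0.09604 | 0.13155 | 0.003338 | 0.000311 | 0.000142 | −0.024 |

This completes the proof of Theorem 2. ∎

## Appendix E: Continuation of the breathers

**Nondegeneracy on the line.** The vector $x_*=(A_0,A_1,0,\dots)$ satisfies $\mathcal T(x_*)=(\lambda+l\omega)x_*$, where

$$\lambda=c_{00}A_0^2+2c_{01}A_1^2,\qquad \lambda+\omega=2c_{01}A_0^2+c_{11}A_1^2 .$$

By (14), only countably many ratios $A_1/A_0$ give $\omega=0$ or $\lambda/\omega\in\mathbb Z$. We exclude them.

Consider $\mathcal J=D\mathcal T(x_*)-\lambda-l\omega$ on real vectors supported on the line. It is symmetric and preserves the plane of modes 0 and 1, so it splits into two blocks. On that plane its determinant is $4A_0^2A_1^2(c_{00}c_{11}-4c_{01}^2)\neq0$.

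On the modes $l\ge2$, scale $A_0$ to 1 and let $A_1$ be complex. Then $l^{-1}\mathcal J$ is polynomial in $A_1$ and equals $-\omega$ plus a compact operator. At $A_1=0$ it is $\operatorname{diag}(d_l/l)$, which is invertible by (14).

The analytic Fredholm theorem [17] states that an analytic family of the form identity plus compact, on a connected domain, is invertible either nowhere or off a discrete set. Applying it on $\{\omega\ne0\}$ excludes countably many further ratios. For all other ratios, $(\lambda+l\omega)^{-1}\mathcal J$ is invertible.

**The exact solution.** Rescale $A_0,A_1$ by a common factor $1+O(g)$ so that $T=1/(\gamma\omega)$ is an integer. Choose $\mu$ and $\Omega$ so that $\mu+m\Omega=n+1-j+\gamma(\lambda+l\omega)$, which is possible by (3). For the real coefficient vector $x$ of $u$, Eq. (1) becomes

$$x+\mathcal R\,\mathcal N_0(x)=0,\qquad \mathcal R=\frac1{\omega\,(Tj-l-\lambda/\omega)} . \tag{E1}$$

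The diagonal operator $\mathcal R$ is bounded uniformly in $g$, because $\lambda/\omega\notin\mathbb Z$. Split it into three parts:

- $\mathcal R_0$ acts on the line.
- $\mathcal R_1$ acts on the other modes with $|Tj-l|\ge|T|/2$. Its norm is $O(g)$.
- $\mathcal R_2$ acts on the remaining modes. These have $|l|>|Tj|/2$, so $|m|\ge\text{const}/|g|$ and $n\le\text{const}\,|m|$.

The $b$-component of $D\mathcal N_0(x_*)v$ is bounded by $\text{const}\,(c_{0b}+c_{1b})^{1/2}\|v\|$. On the modes of $\mathcal R_2$, this is exponentially small in $n_b$, by (A6). Thus $\mathcal R_2D\mathcal N_0(x_*)$ is exponentially small in $1/|g|$. So is $\mathcal R_2\mathcal N_0(x_*)$, since $\mathcal N_0(x_*)=\frac13D\mathcal N_0(x_*)x_*$.

For vectors on the line, the component of $\mathcal N_0$ along the line equals $\mathcal T$, because conservation of $m$ there implies conservation of $n$. The residual of (E1) at $x_*$ is therefore $O(g)$. The derivative is $1+\mathcal R_0D\mathcal N_0(x_*)+O(g)$. Its leading part is block triangular, with invertible diagonal blocks $-(\lambda+l\omega)^{-1}\mathcal J$ and $1$. The second derivative is uniformly bounded, so the contraction principle gives a solution $x=x_*+O(g)$.

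**The three families.** If $c_{00}\ge4c_{01}$, then $\nu_1<0$ and

$$d_l=2c_{0l}+(l-1)c_{00}-2lc_{01}>0\qquad(l\ge2).$$

It therefore suffices to check $c_{00}\ge4c_{01}$ and $c_{00}c_{11}>4c_{01}^2$.

For (10), $P^0=(\frac12,0,\frac12)$, and $P_2^1=0$ because $Y_2(p,q)=(m^2-n)/2$. Hence $c_{00}=\frac12$ and $c_{01}=P_0^1/2$. We have $P_0^1=\frac14$ for $k=2$, and $P_0^1\le2^{-9}\binom94<\frac14$ for $k\ge3$. Since $P^1_{n_1}=P_0^1$, also $c_{11}>2(P_0^1)^2$. Both inequalities follow.

For (11), regrouping the four indices in (A4) gives $c_{00}\ge P_0^{[1,1]}P_0^{[2q-1,2q-1]}\ge\text{const}/k$. The bounds on $\mathcal L_p$ give $c_{01}=O(k^{-3/2})$, and (A7) gives $k^2c_{11}\to\infty$. Both inequalities hold for large $k$.

For (9), the number of pairs at given $k$ is of exact order $k^2$, and mode 0 lies on one of $k$ levels. By (A5) and (A7), each level contains only $o(k)$ modes with $4c_{01}>c_{00}$ or $c_{01}\ge c_{11}$, uniformly over these levels. There are thus $o(k^2)$ exceptions. This proves Theorem 4. ∎

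**Three modes.** On the line $[0,2k-1],[k,k],[2k,1]$, all $G$'s vanish. The evolution is exactly $\alpha_l=x_le^{-i\lambda_l\tau}$ with $\lambda_l=\sum_{l'}h_{ll'}x_{l'}^2$. Any $\tau_0>0$ with $\tau_0(\lambda_0-2\lambda_1+\lambda_2)\in\pi\mathbb Z$ makes $x$ a cycle. By (C4), it is nondegenerate if all $x_l\ne0$ and $\det h\neq0$.

Put $u_k=4^{-k}\binom{2k}k$. The only nonzero entries of $P^{[k,k]}$ are $P_{2i}=u_iu_{k-i}$, and (A4) gives

$$c_{00}=2c_{02}=u_{2k-1},\qquad c_{22}=\Big(\frac34-\frac1{8k}\Big)u_{2k-1},\qquad c_{01}=u_k^2,\qquad c_{11}\ge\frac1{k+1}.$$

Eliminating the first row and column of $h$ leaves a symmetric $2\times2$ matrix. One diagonal entry is $c_{22}-c_{00}<0$. Using $1/(4k)\le u_k^2\le1/(\pi k)$, the other is

$$c_{11}-\frac{4c_{01}^2}{c_{00}}\ge\frac1{k+1}-\frac{8\sqrt{2k-1}}{\pi^2k^2}>0\qquad(k\ge3).$$

Hence $\det h<0$, as required in section V.
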